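\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\UU}{\mathcal{U}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Hebb's rule and the minimal number of learning cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many random patterns a neuron with $N$ synapses can store without error if every pattern is presented $R$ times. All learning rules that keep $N^{o(1)}$ bits per synapse are admitted, whether local or not. For each fixed $R$ the answer is asymptotically $N\ln\ell_R/(2\ell_R)$, where $\ell_R$ is the $R$-fold iterated logarithm of $N$.

A local Hebbian rule attains this number. Its first cycle is the energy saving rule of Heerema and van Leeuwen, with a stability margin that decreases exponentially from pattern to pattern. One cycle then stores a factor $\ln\ln N$ more patterns than the ordinary Hebb rule.

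It is also proved that, at any load below the Cover--Gardner limit of two patterns per synapse, $\log^*N+O(1)$ cycles are both necessary and sufficient.
\end{abstract}

\section{Introduction}

This article concerns the number of times a neuron has to see a collection of patterns before it has stored all of them.

Heerema and van Leeuwen \cite{hvl} derived a Hebb rule from the requirement that each learning step consume the least possible energy. A step stores the pattern that is being presented, and partly erases the earlier ones. Extending the work of Diederich and Opper \cite{do}, they showed that the damage disappears in the limit of infinitely many learning cycles, provided there are fewer patterns than synapses. Their analysis does not tell what can be stored after finitely many cycles, or whether another rule would need fewer. We answer both questions for unbiased random patterns.

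Let $\ell_1=\ln N$ and $\ell_{r+1}=\ln\ell_r$. We find that the largest number of patterns which a neuron with $N$ synapses can store without error in $R$ cycles is, to leading order,
\be\label{main}
p_R=\frac{N\ln\ell_R}{2\ell_R}\,.
\ee
Thus
\[
p_1=\frac{N\ln\ln N}{2\ln N}\,,\qquad p_2=\frac{N\ln\ln\ln N}{2\ln\ln N}\,,
\]
and so on. An explicit local rule reaches (\ref{main}). No rule exceeds it, even if the neuron has many hidden variables per synapse and performs arbitrary computations on them. To store $\alpha N$ patterns, with $0<\alpha<2$, the neuron needs $\log^*N$ cycles, up to an additive constant. Here $\log^*N$ is the number of times the logarithm must be applied to $N$ to obtain a number not exceeding one.

These results may be compared with what is known. The ordinary Hebb rule, which needs one cycle, has an error-free capacity $N/(2\ln N)$ \cite{mceliece}. With unlimited learning the capacity is $2N$ \cite{cover,gardner,st}. Murer and Loeliger \cite{ml} contrasted the two regimes. They proved a capacity of order $N/\ln N$ for a particular one-cycle rule, and of order $N$ for an iterative one. Storkey \cite{storkey} gave a one-cycle rule for fully connected networks, with a heuristic capacity $N/\sqrt{2\ln N}$. His rule uses the potentials of the pre-synaptic neurons, and hence information kept in the synapses of other neurons. It lies outside the class considered here, although (\ref{main}) exceeds its capacity from $R=2$ onwards.

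On the side of impossibility, Dagan, Kur and Shamir \cite{dks} proved that finding a linear separator in one pass requires quadratic memory, for specially constructed data. Chen, Papadimitriou and Peng \cite{cpp} obtained memory bounds for several passes over worst-case sequences of tasks. We know of no earlier determination of the optimal capacity for random patterns at any finite number of cycles.

Some of our devices have a history. Repairing the worst stabilities with successive groups of fresh weights is the idea of Kim and Roche \cite{kr}, who used it for binary weights with all patterns available at once. Removing cycles one by one is a form of round elimination \cite{mnsw}. That a short record cannot make many independent directions special for a random matrix is also the principle behind the memory bounds of \cite{dks,mssv}.

Section~\ref{model} defines the model and states the results. The rule is constructed in section~\ref{rule}, and its optimality is proved in section~\ref{optimal}. Locality and numerical precision are discussed in section~\ref{locality}. The appendices contain the probabilistic estimates.

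We take the mean activity to be $1/2$, and our rule adapts the threshold as well as the weights. As in \cite{hvl}, Dale's law is not imposed. We do not study basins of attraction. All results are asymptotic in $N$, and iterated logarithms approach their asymptotic regime very slowly.

\section{Attractor neural network model}\label{model}

\paragraph{Fixed points}
Consider one neuron $i$ of a network, which may be diluted, and label its inputs $j=1,\ldots,N-1$. The activities $\xi_i^\mu,\xi_j^\mu\in\{0,1\}$ in the patterns $\mu=1,\ldots,p$ are independent and unbiased. With weights $w_{ij}$ and threshold $\theta_i$, the stability coefficient of pattern $\mu$ is
\be
\gamma^\mu=(2\xi_i^\mu-1)\Big(\sum_j w_{ij}\xi_j^\mu-\theta_i\Big)=J\cdot x^\mu\,.
\ee
Here $J_j=w_{ij}/2$ and $x_j^\mu=(2\xi_i^\mu-1)(2\xi_j^\mu-1)$ for $j\ge1$, while $J_0=\sum_jw_{ij}/2-\theta_i$ and $x_0^\mu=2\xi_i^\mu-1$. The $x^\mu$ are independent and uniform on $\{-1,1\}^N$. We call all $N$ components of $J$ synapses. The neuron \emph{stores} the patterns if $\gamma^\mu>0$ for every $\mu$. If all neurons do so, the patterns are fixed points of the network.

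\paragraph{Learning cycles}
A cycle presents $x^1,\ldots,x^p$ in this order. Between presentations the neuron retains a state of $S$ bits. A \emph{learning rule} computes the next state as an arbitrary function of the present state, the presented pattern, the time, and random numbers independent of the patterns. The final $J$ is an arbitrary function of the final state and these random numbers. We assume throughout that
\be\label{memory}
S\le N^{1+o(1)}\,.
\ee
Some such restriction is needed, since with $pN$ bits the neuron could copy all patterns. Both the local and the non-local energy saving rule of \cite{hvl} belong to this class when the weights have $N^{o(1)}$ digits.

\paragraph{Results}

\begin{theorem}\label{t1}
Fix $R\ge1$ and $0<\epsilon<1$, and let $N\to\infty$.

(a) If $p\le(1-\epsilon)p_R$, the local rule of sections \ref{one} and \ref{several} stores the patterns in $R$ cycles with probability tending to one. For $R\ge2$ it fails with probability $O(N^{-3})$.

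(b) If $p\ge(1+\epsilon)p_R$, every learning rule with $R$ cycles stores the patterns with probability tending to zero.
\end{theorem}

\begin{theorem}\label{t2}
Fix $0<\alpha<2$ and let $p=\lfloor\alpha N\rfloor$. There is a constant $C_\alpha$ with the following properties.

(a) The local rule of section \ref{extensive} stores the patterns within $\log^*N+C_\alpha$ cycles with probability tending to one.

(b) Every learning rule with at most $\log^*N-C_\alpha$ cycles stores them with probability tending to zero.
\end{theorem}

For $R\ge2$, a union bound shows that (\ref{main}) is also the threshold for all patterns to be exact fixed points of a whole network of up to $N^2$ such neurons.

\paragraph{Conventions}
We write $z_+=\max(z,0)$ and $z_-=\max(-z,0)$, componentwise for vectors, and $|\cdot|$ for the Euclidean norm. The letters $c,C$ denote positive constants, and $N$ is always sufficiently large. A \emph{sign matrix} has independent uniform entries $\pm1$. There is an absolute constant $C_0\ge1$ such that a sign matrix $X$ with at most $2N$ rows and at most $N$ columns satisfies
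\be\label{norm}
\|X\|\le C_0\sqrt N
\ee
in operator norm, except with probability $e^{-N}$ \cite[theorem 4.4.5]{vershynin}.

\section{Energy saving learning rule with a decreasing margin}\label{rule}

Suppose that a group of $K$ synapses may change. The smallest value of $\sum_j(\Delta J_j)^2$ that moves $\gamma^\mu$ to a prescribed value $\kappa$ is obtained for
\be\label{step}
\Delta J_j=K^{-1}(\kappa-\gamma^\mu)\,x_j^\mu\,,
\ee
with $j$ in the group. This is the energy saving step of \cite{hvl} in the present variables, known in numerical analysis as a Kaczmarz projection. We shall choose $\kappa$ and the group as functions of time. In this section $m=\lceil(\ln N)^2\rceil$.

\subsection{Storage in one cycle}\label{one}

Let $p\le(1-\epsilon)p_R$, and put
\be
\ell=\ell_R\,,\qquad L=(2+\epsilon)\ell\,,\qquad K=\lceil(1-\epsilon/4)N\rceil\,.
\ee
The first cycle uses $K$ synapses only, and in this subsection all vectors are restricted to them. Starting from $J^0=0$ we apply
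\be\label{first}
J^\nu=J^{\nu-1}+\frac{\kappa_\nu-J^{\nu-1}\cdot x^\nu}{K}\,x^\nu\,,\qquad
\kappa_\nu=\exp\Big(-\frac{L\nu}{2K}\Big)\,.
\ee
An early pattern thus receives a large margin, because it has to survive many later steps. A late pattern receives a small one, and disturbs the others little.

The assumption on $p$ gives $Lp/K\le(1-\epsilon/4)\ln\ell$. Hence
\be\label{kp}
\kappa_p^2\ge\ell^{-1+\epsilon/4}\,,\qquad p/K=o(\kappa_p^2)\,.
\ee
Comparison with an integral gives $\sum_{\nu>\mu}\kappa_\nu^2/K\le\kappa_\mu^2/L$, with $\kappa_0=1$. Moreover, (\ref{first}) implies
\[
|J^\nu|^2-|J^{\nu-1}|^2=[\kappa_\nu^2-(J^{\nu-1}\cdot x^\nu)^2]/K\,,
\]
so that $|J^\nu|^2\le1/L$ at all times.

Directly after step $\mu$ the stability of pattern $\mu$ equals $\kappa_\mu$. With $q=1-1/K$, its value at the end of the cycle is therefore
\be\label{gammaend}
\gamma^\mu=q^{p-\mu}\kappa_\mu+\sum_{\nu>\mu}q^{p-\nu}W_\nu(x^\mu)\,,
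\ee
where
\[
W_\nu(y)=K^{-1}\big[(\kappa_\nu-J^{\nu-1}\cdot x^\nu)(x^\nu\cdot y)+J^{\nu-1}\cdot y\big]\,.
\]
Given the past and $y$, this is a polynomial of degree two in $x^\nu$ with mean zero. Its variance is
\be\label{var}
K^{-2}\Big[\kappa_\nu^2|y|^2+\sum_{j<j'}(J^{\nu-1}_jy_{j'}+J^{\nu-1}_{j'}y_j)^2\Big]\le K^{-2}(\kappa_\nu^2+2/L)|y|^2\,.
\ee

Let $\mathcal G$ be the event that $|x^\mu\cdot x^{\mu'}|\le K^{2/3}$ for all $\mu\ne\mu'$. By Hoeffding's inequality it fails with probability smaller than any power of $N$. Fix a non-empty set $I$ of at most $m$ patterns, and put $\beta_\mu=L/\kappa_\mu$ and $y_\nu=\sum_{\mu\in I,\,\mu<\nu}\beta_\mu x^\mu$. On $\mathcal G$,
\be\label{ybound}
|y_\nu|^2\le(1+mK^{-1/3})\,K\sum_{\mu\in I,\,\mu<\nu}\beta_\mu^2\,.
\ee
Replace $W_\nu(y_\nu)$ by zero whenever (\ref{ybound}) fails. This is decided before step $\nu$ and changes nothing on $\mathcal G$. The conditional variances then have deterministic upper bounds $v_\nu\le N^{-1+o(1)}$. By (\ref{kp}), (\ref{var}) and (\ref{ybound}),
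\[
\sum_\nu v_\nu\le(1+o(1))\sum_{\mu\in I}\beta_\mu^2\,\frac{\kappa_\mu^2+2p/K}{L}=(1+o(1))L|I|\,.
\]
Applying estimate (\ref{mgf}) of the appendix successively to $\nu=p,\ldots,1$, we find
\[
\EE\Big[1_{\mathcal G}\exp\Big(-\sum_\nu q^{p-\nu}W_\nu(y_\nu)\Big)\Big]\le e^{(1+o(1))L|I|/2}\,.
\]
Now put $t=1/\ell$. Since $q^p\to1$ and $\beta_\mu t=o(L)$, equation (\ref{gammaend}) yields
\be\label{joint}
\EE\Big[1_{\mathcal G}\prod_{\mu\in I}e^{\beta_\mu(t-\gamma^\mu)}\Big]\le e^{-(1-o(1))L|I|/2}\le e^{-(1+\epsilon/3)\ell|I|}\,.
\ee

For $R=1$ we have $\ell=\ln N$, and (\ref{joint}) with $|I|=1$ shows that some $\gamma^\mu$ lies below $t$ with probability at most $N^{-\epsilon/3}+\PP(\mathcal G^c)$. This proves theorem \ref{t1}(a) for one cycle.

For $R\ge2$ we introduce the \emph{deficits} $d_\mu=(t-\gamma^\mu)_+$. Because $z_+^2\le e^z$ and $\beta_\mu\ge1$, each $d_\mu^2$ is bounded by the corresponding factor in (\ref{joint}). The case $|I|=1$ also shows that $\mathcal G$ and $\max_\mu d_\mu>\ln N$ occur together with probability at most $N^{1-L}$. Estimate (\ref{conc}) of the appendix, with $Y_\mu=d_\mu^2$ and $H=(\ln N)^2$, therefore gives
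\be\label{afterone}
\sum_\mu d_\mu^2\le N\ell_{R-1}^{-1-\epsilon/3}
\ee
except with probability $O(N^{-3})$. We used $e^\ell=\ell_{R-1}\le\ln N$ and $p=o(N)$.

\subsection{Storage in $R$ cycles}\label{several}

Each further cycle is a \emph{repair cycle}. It uses a group of $K$ synapses that have been zero until then; $K$ now denotes the size of this group. Let $\gamma^\mu$ be the stabilities produced by the earlier groups, $t$ the current target, and $d_\mu=(t-\gamma^\mu)_+$. When pattern $\mu$ is presented, the new synapses change by
\be\label{repair}
\Delta J_j=K^{-1}d_\mu x_j^\mu\,.
\ee
This is the step (\ref{step}), applied only to patterns below the target. The changes take effect at the end of the cycle. The target is then lowered to $t-\omega$, which defines new deficits $d'_\mu$.

\begin{lemma}\label{lrepair}
Let $p\le2N$, $K\ge\sqrt N$ and $0<\omega\le1$. Condition on the pattern components in the earlier groups, and suppose that $\sum_\mu d_\mu^2\le K\omega^2/A$. Except with probability $2N^{-3}$:

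(i) if $A\ge8\ln N$, all $d'_\mu$ vanish;

(ii) if $2\le A\le\ln N$, then $\sum_\mu d_\mu'^2\le5Ne^{-A/4}$.
\end{lemma}

\noindent\emph{Proof.}
The new stability is $\gamma^\mu+d_\mu+Z_\mu$, where
\[
Z_\mu=K^{-1}\sum_{\nu\ne\mu}d_\nu\,x^\nu\cdot x^\mu
\]
and the scalar products run over the new group. Hence $d'_\mu\le(-Z_\mu-\omega)_+$. The components in the new group are independent of the $d_\nu$. Hoeffding's inequality, conditionally on $x^\mu$, gives
\[
\PP(-Z_\mu\ge z)\le\exp(-Az^2/2\omega^2)\,.
\]
The choice $z=\omega$ proves (i). The choice $z=\ln N$ shows, in case (ii), that $\max_\mu d'_\mu\le\ln N$ except with probability smaller than any power of $N$.

Let $|I|=m$ and $\beta=A/(2\omega)\ge1$. The variable $-\beta\sum_{\mu\in I}Z_\mu$ is a sum of $K$ independent centred polynomials of degree two, one for each synapse. Each has variance at most $2m\beta^2K^{-2}\sum_\nu d_\nu^2\le mA/(2K)$. By (\ref{mgf}),
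\[
\EE\prod_{\mu\in I}d_\mu'^2\le\EE\prod_{\mu\in I}e^{\beta(-Z_\mu-\omega)}\le2e^{mA/4-mA/2}\,.
\]
Now (ii) follows from (\ref{conc}), since $e^{-A/4}\ge N^{-1/4}$. \hfill$\square$

\medskip
In the cycles $r=2,\ldots,R$ we take disjoint groups of size $\lfloor\epsilon N/(4R)\rfloor$, and $\omega=1/(R\ell)$. Then $K\omega^2\ge cN/\ell_R^2$. We claim that cycle $r$ satisfies the hypothesis of the lemma with $A=8\ell_{R+1-r}$.

For $r=2$ this follows from (\ref{afterone}), because $\ell_R=\ln\ell_{R-1}$. If it holds for some $r<R$, part (ii) gives
\[
\sum_\mu d_\mu'^2\le5N\ell_{R-r}^{-2}\le K\omega^2/(8\ell_{R-r})\,,
\]
which is the claim for $r+1$. In the last cycle $A=8\ln N$, so part (i) applies. All stabilities end at or above $1/(R\ell)$. This completes the proof of theorem \ref{t1}(a).

\subsection{Storage of $\alpha N$ patterns}\label{extensive}

Choose $\varphi>0$ with $\alpha<2(1-\varphi)$, and let the first group consist of $\lfloor(1-\varphi)N\rfloor$ synapses.

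We use Gardner's theorem, proved for $\pm1$ patterns by Shcherbina and Tirozzi \cite[theorem 3]{st}. It implies the following. If the limiting load is below $1/\EE(g+\kappa)_+^2$, with $g$ standard Gaussian, then with probability tending to one some unit vector has all stabilities at least $\kappa$. This bound on the load tends to $2$ as $\kappa\downarrow0$. Hence, with probability tending to one, there is a vector $J^*$ on the first group with all $J^*\cdot x^\mu\ge1$ and with $|J^*|$ bounded in terms of $\alpha$.

We first perform $R_0$ cycles of the form (\ref{repair}), all on this group, starting from zero, with target $1$ and with $K^{-1}$ replaced by $(C_0^2N)^{-1}$. Each is a step of gradient descent for the convex function $\frac12\sum_\mu(1-J\cdot x^\mu)_+^2$. By (\ref{norm}) its gradient has Lipschitz constant at most $C_0^2N$. The standard bound for gradient descent \cite[theorem 3.1]{bt} gives
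\be\label{gd}
\sum_\mu d_\mu^2\le C_0^2N|J^*|^2/R_0\,.
\ee

Next come repair cycles $r=1,2,\ldots$, with $K_r=\lfloor\varphi2^{-r}N\rfloor$ and $\omega_r=2^{-r-1}$. The target stays above $1/2$, and $K_r\omega_r^2\ge\varphi8^{-r-1}N$. Define $A_{r+1}=e^{A_r/8}$, with a constant $A_1$ so large that $e^{A_r/8}\ge5\cdot8^{r+2}/\varphi$ for all $r$. By (\ref{gd}), a constant $R_0$ ensures the hypothesis of lemma \ref{lrepair} for $r=1$ with $A=A_1$. Part (ii) carries it from $A_r$ to $A_{r+1}$ as long as $A_r\le\ln N$.

For large $A_1$ we have $A_{r+1}/16\ge\exp(A_r/16)$. So $A_r$ exceeds $\ln N$ after at most $\log^*N+O(1)$ cycles. One cycle with $A=\ln N$ then leaves $\sum_\mu d_\mu^2\le5N^{3/4}$, and part (i) applies to the following one. This proves theorem \ref{t2}(a).

\section{Maximal learning efficiency}\label{optimal}

We now show that no rule does better. The idea is the following. Once a block of patterns has passed, the neuron remembers too little about it to steer in many directions at once. Whatever it does to $J$ outside a subspace of low dimension acts on that block as noise. This noise has to be small compared with the stabilities, so $J$ must have been nearly determined one cycle earlier. We make this precise and then repeat it.

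\subsection{Blocks and records}

Split the patterns into $B$ consecutive blocks, regarded as sign matrices $X_1,\ldots,X_B$. We always have $R,B\le\ln N$, and each block has between $N/(\ln N)^2$ and $N$ rows. Patterns left over are counted among the random numbers of the rule. We fix these numbers so as to maximize the probability of storing the blocks. The rule is then deterministic.

Let $\hat J=J/|J|$ be the final direction, chosen arbitrarily if $J=0$. By \emph{success} we mean that all blocks are stored and all satisfy (\ref{norm}). It suffices to prove that success has vanishing probability. On success, $X_b\hat J$ has no negative component, so every vector $u$ satisfies
\be\label{viol}
|(X_bu)_-|\le C_0\sqrt N\,|u-\hat J|\,.
\ee

\emph{Stage} $\tau=(r-1)B+b$ is the presentation of block $b$ in cycle $r$. The \emph{record} $\Pi_\tau$ lists the states of the neuron at the ends of stages $1,\ldots,\tau$. By (\ref{memory}) it takes at most $\exp(N^{1+o(1)})$ values. The event $\Pi_\tau=\pi$ is an intersection of conditions, each involving a single block. Therefore \emph{the blocks are independent conditionally on $\Pi_\tau$}.

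For a subspace $E$, let $E^{[s]}$ be the set of sums of a vector in $E$ and a vector with at most $s$ non-zero components. It is a union of at most $N^s$ subspaces, each of dimension at most $\dim E+s$. From now on
\[
s=\lceil N^{1/10}\rceil\,,\qquad T(\lambda)=\exp(\lambda^2/2+\lambda)\,.
\]
For a block $X$ we denote the number of rows by $n$ and the average row by $\bar x$.

Two facts about sign matrices are needed. They are proved in the appendices. The first says that a subspace chosen before a block arrives is of no use for storing it.

\begin{lemma}\label{lfresh}
Fix $0<\zeta\le1/2$. Let $G$ be a subspace of dimension at most $N^{1-\zeta}$, independent of the block $X$, and let $s'\le\sqrt N$. Except with probability $O(N^{-1/2})$, we have $|\bar x|^2\le(1+N^{-1/4})N/n$, and all $u\in G^{[s']}$ satisfy
\[
|u\cdot\bar x|\le N^{-\zeta/4}|u|\,,\qquad |(Xu)_-|^2\ge n|u|^2/100\,.
\]
\end{lemma}

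Apply this to the point $u$ of $G^{[s']}$ nearest to $\hat J$, for which $|u|^2=1-|u-\hat J|^2$. Together with (\ref{viol}) it shows that, on success,
\be\label{far}
\dist(\hat J,G^{[s']})^2\ge c_0\,n/N\,,\qquad c_0=1/(100C_0^2+1)\,.
\ee

The second fact says that noise can hardly ever be absent in many orthogonal directions at once.

\begin{lemma}\label{lball}
There is an absolute constant $0<c_1\le1/4$ with the following property. Let $u_1,\ldots,u_M$ lie in the unit ball. Let $e_1,\ldots,e_M$ be orthonormal, with all components at most $\delta$ in modulus. Let $\lambda\ge1$ and $\lambda^4\delta\le c_1$. Then the probability that an $n\times N$ sign matrix $X$ satisfies
\be\label{convex}
|(Xu_i)_-|^2\le\frac{c_1n}{T(\lambda)}\,,\qquad u_i\cdot\bar x+1\le\lambda\,u_i\cdot e_i\qquad(i=1,\ldots,M)
\ee
is at most $\exp\{-cn/(T(\lambda)/M+\lambda^3\delta)\}$, with $c$ absolute.
\end{lemma}

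\subsection{Elimination of one cycle}

A \emph{list} is a finite set of vectors in the unit ball, depending on the patterns.

\begin{lemma}\label{lelim}
Fix $\zeta>0$. Let $X$ be the block of stage $\tau$. Let $\UU$ be a list of at most $e^\iota$ vectors that is independent of $X$ conditionally on $\Pi_\tau$. Suppose that $\lambda\ge1$ and that the integer $k$ satisfies
\[
T(\lambda)\le kN^{-\zeta}\,,\qquad k(1+\iota)\le N\,.
\]
Then there is a subspace $E$ of dimension at most $k$, depending only on $(\Pi_\tau,X)$, with this property. Except with probability $2N^{-\zeta/2}$, every $u\in\UU$ with $|(Xu)_-|^2\le c_1n/T(\lambda)$ satisfies
\be\label{elim}
\lambda\,\dist(u,E^{[s]})\le u\cdot\bar x+1\,.
\ee
\end{lemma}

\noindent\emph{Proof.}
Say that $u$ \emph{offends} a subspace $F$ if $|(Xu)_-|^2\le c_1n/T(\lambda)$ and
\[
\lambda\,\dist(u,F^{[s]})>u\cdot\bar x+1\,.
\]
The first condition implies $u\cdot\bar x\ge-1/2$. An offending vector is thus at distance more than $1/(2\lambda)$ from $F^{[s]}$.

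To such a pair $(u,F)$ we associate a unit vector $e$. Let $v$ be the component of $u$ orthogonal to $F$. As long as some $|v_j|$ exceeds $s^{-1/2}$, adjoin the first such coordinate axis to the subspace and recompute $v$. Each such step lowers $|v|^2$ by more than $1/s$, so there are fewer than $s$ steps. For the final $v$, the vector $e=v/|v|$ satisfies
\be\label{flat}
e\perp F\,,\qquad\max_j|e_j|\le\delta:=2\lambda/\sqrt s\,,\qquad u\cdot e=|v|\ge\dist(u,F^{[s]})\,.
\ee
It depends on $u$ and $F$ only.

Given $(\Pi_\tau,X)$, choose $E$ among the subspaces of dimension at most $k$ so as to minimize the conditional probability that $\UU$ contains an offending vector. Call the minimum $Q$. It is attained, since the underlying probability space is finite. Put $\chi=N^{-\zeta/2}$. It suffices to show that $\PP(Q\ge\chi)\le\chi$, for then $\EE Q\le2\chi$.

Draw lists $\UU_1,\ldots,\UU_k$ independently from the law of $\UU$ given $\Pi_\tau$. By hypothesis this is also its law given $(\Pi_\tau,X)$. Start with $F=\{0\}$ and inspect the lists in turn. Whenever one contains a vector $u$ offending the current $F$, select such a vector and adjoin the associated $e$ to $F$. The coordinate axes used in constructing $e$ are not retained, so $\dim F\le k$ throughout.

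If $Q\ge\chi$, each list produces a selection with conditional probability at least $\chi$. Since $\chi k\to\infty$, there are then at least $M=\lceil\chi k/2\rceil$ selections with probability at least $1/2$. The first $M$ selected vectors $u_i$ determine orthonormal vectors $e_i$, and by (\ref{flat}) these satisfy (\ref{convex}).

We bound the probability of this outcome. Given $\Pi_\tau=\pi$, the lists are independent of $X$, and the law of $X$ is at most $1/\PP(\Pi_\tau=\pi)$ times the uniform law. For fixed lists there are at most $2^ke^{k\iota}\le e^N$ possible sequences $u_1,\ldots,u_M$. Also $\lambda^2\le2\ln N$, so that $\lambda^4\delta\le N^{-1/21}$, and $T(\lambda)/M\le2\chi$. Summing over $\pi$ and using lemma \ref{lball}, we obtain
\[
\PP(Q\ge\chi)\le2\exp\Big(N^{1+o(1)}+N-\frac{cN(\ln N)^{-2}}{2N^{-\zeta/2}+N^{-1/21}}\Big)\le\chi\,.
\]
This proves the lemma. \hfill$\square$

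\medskip
Call a list a \emph{$\rho$-list} if it has at most $e^{\sqrt N}$ elements and if, on success, it contains a vector within distance $\rho$ of $\hat J$. We allow exceptional events, whose probabilities we add up. There will be at most $2(R+B)$ of them, each of probability at most $N^{-c}$.

Let $\Lambda\ge N/n$, and put $c_2=c_1/C_0^2$ and $C_1=C_0+3$.

\begin{lemma}\label{lstep}
Let $X$ be the block of stage $\tau$, and let a $\rho$-list be independent of $X$ conditionally on $\Pi_\tau$. Suppose that $\lambda\ge1$, $T(\lambda)\le N^{1/20}$ and
\be\label{cond}
\rho^2\le\frac{c_2}{\Lambda T(\lambda)}\,.
\ee
Then there is a $(C_1\sqrt\Lambda/\lambda)$-list that depends only on $(\Pi_\tau,X)$. It lies in $E^{[s]}$ for a subspace $E$ of dimension at most $s$, which also depends only on $(\Pi_\tau,X)$.
\end{lemma}

\noindent\emph{Proof.}
Apply lemma \ref{lelim} with $k=s$ and $\zeta=1/20$. Let $u$ be a vector of the old list within $\rho$ of $\hat J$. By (\ref{viol}) and (\ref{cond}), it satisfies the condition for (\ref{elim}). By (\ref{norm}), $|\bar x|\le C_0\sqrt\Lambda$.

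As the new list take a net of mesh $1/N$ in the part of $E^{[s]}$ inside the unit ball. It needs at most $N^s(3N)^{2s}\le e^{\sqrt N}$ points. Its distance from $\hat J$ is at most $\rho+(C_0\sqrt\Lambda+1)/\lambda+1/N$. Finally, (\ref{cond}) implies $\rho\le1/\lambda$. \hfill$\square$

\medskip
Lemma \ref{lstep} can be applied once in every cycle, going backwards in time. For $B>R$ define
\be\label{stages}
b_r=R+1-r\,,\qquad\tau_r=(r-1)B+b_r\,.
\ee
The $0$-list $\{\hat J\}$ is a function of $\Pi_{\tau_R}$ and the blocks other than $b_R$. Moreover, $\tau_{r+1}=\tau_r+B-1$, so block $b_r$ is not presented during the stages $\tau_r+1,\ldots,\tau_{r+1}$. A list depending only on $(\Pi_{\tau_{r+1}},X_{b_{r+1}})$ is therefore a function of $\Pi_{\tau_r}$ and the blocks other than $b_r$. Thus the independence required by lemma \ref{lstep} holds at $\tau_R,\tau_{R-1},\ldots$ in succession.

\subsection{The bound for $\alpha N$ patterns}

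Take $B=R+1$. Let block $b_r$ have $\lfloor2^{-r-1}\alpha N\rfloor$ rows, and let the last block have $n_B=\lfloor\alpha N/2\rfloor$ rows. For block $b_r$ we may use $\Lambda_r=2^{r+2}/\alpha$. Choose a large constant $\lambda_1$ with $C_1^2\Lambda_1/\lambda_1^2<c_0\alpha/4$, and define
\be\label{tower}
\lambda_{r+1}^2=C_1^2\Lambda_r\Lambda_{r+1}T(\lambda_r)/c_2\,.
\ee
This says that $\rho=C_1\sqrt{\Lambda_{r+1}}/\lambda_{r+1}$ satisfies (\ref{cond}) for $\Lambda_r$ and $\lambda_r$.

If $\lambda_1$ is large enough, then $\lambda_r^2\ge2^{r-1}\lambda_1^2$ for all $r$, and hence $T(\lambda_r)\le\lambda_{r+1}^2\le\exp(\lambda_r^2)$. Consequently all $T(\lambda_r)$ with $r\le R$ are below $N^{1/20}$, provided $R\le\log^*N-C_\alpha$.

Apply lemma \ref{lstep} at $\tau_R,\ldots,\tau_1$. We obtain a subspace $E$ of dimension at most $s$ such that, on success,
\[
\dist(\hat J,E^{[s]})^2\le C_1^2\Lambda_1/\lambda_1^2<c_0n_B/N\,.
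\]
But $\tau_1=R$, so $E$ depends only on $X_1,\ldots,X_R$ and is independent of the last block. This contradicts (\ref{far}). Success is thus confined to the exceptional events, which proves theorem \ref{t2}(b).

\subsection{The bound for $R$ cycles}

For the precise constant in (\ref{main}) we have to follow the first cycle block by block. Let $\ell=\ell_R$ and $B=1+\lceil(\ln\ell)^2\rceil$. The first $B-1$ blocks have $n$ rows and the last has $n_B$ rows, where
\[
n=\Big\lfloor\frac{(1+\epsilon/2)p_R}{B-1}\Big\rfloor\,,\qquad n_B=\lfloor\epsilon p_R/2\rfloor\,.
\]
Then $\Lambda=N/n$ is of order $\ell\ln\ell$.

\paragraph{The later cycles}
If $R\ge2$, apply lemma \ref{lstep} at $\tau_R,\ldots,\tau_2$ with $\lambda_r^2=\ell_{R+1-r}/20$. Clearly $T(\lambda_r)\le N^{1/20}$. For $2\le r<R$ the incoming list has $\rho^2=O(\Lambda/\ell_{R-r})$, while $T(\lambda_r)\le\ell_{R-r}^{1/20}$. So (\ref{cond}) holds. We end with a $\rho$-list $\UU$ for which
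\be\label{rho}
\rho^2=O(\Lambda/\ell_{R-1})\le e^{-(1-o(1))\ell}\,.
\ee
It depends only on $\Pi_{B+R-1}$ and $X_{R-1}$. If $R=1$, take $\UU=\{\hat J\}$ and $\rho=0$.

In both cases, for every $b\ge R$, the list $\UU$ is a function of $\Pi_b$ and the blocks other than $b$. It is therefore independent of $X_b$ conditionally on $\Pi_b$.

\paragraph{The first cycle}
Put
\[
\lambda^2=2(1-\epsilon/4)\ell\,,\qquad\mbox{so that}\quad T(\lambda)=e^{(1-\epsilon/4+o(1))\ell}\,.
\]
Apply lemma \ref{lelim} at each stage $b=R,\ldots,B-1$, with $\zeta=\epsilon/16$. For $R\ge2$ take $k=s$ and $\iota=\sqrt N$. For $R=1$ take $k=\lceil N^{1-\epsilon/8}\rceil$ and $\iota=0$.

By (\ref{rho}), condition (\ref{cond}) holds and $\rho(\lambda+C_0\sqrt\Lambda)\to0$. Hence (\ref{elim}) applies to a vector of $\UU$ within $\rho$ of $\hat J$, and can be transferred to $\hat J$ itself. We obtain subspaces $E_b$, depending only on $X_1,\ldots,X_b$, such that on success
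\be\label{margin}
\lambda\,\dist(\hat J,E_b^{[s]})\le\hat J\cdot\bar x_b+2\,.
\ee

Let $G_{R-1}=\{0\}$, and let $G_b$ be spanned by $G_{b-1}$, $E_b$ and $\bar x_b$. Then $G_b$ is independent of all later blocks, and has dimension at most $B(k+1)\le N^{1-\zeta}$. Each distance in (\ref{margin}) is attained with the help of at most $s$ coordinate axes. Let $D$ be the span of all these axes, at most $Bs\le\sqrt N$ in number. The space $D$ may depend on all patterns, which lemma \ref{lfresh} allows.

Denote by $u_b$ the orthogonal projection of $\hat J$ on $G_b+D$, and put $V_b=|\hat J-u_b|^2$. These spaces are nested, so $|u_b-u_{b-1}|^2=V_{b-1}-V_b$. Since $\bar x_b\in G_b$, lemma \ref{lfresh} gives
\[
\hat J\cdot\bar x_b=u_{b-1}\cdot\bar x_b+(u_b-u_{b-1})\cdot\bar x_b
\le o(1)+\sqrt{(1+o(1))\Lambda(V_{b-1}-V_b)}\,.
\]
Combining this with (\ref{margin}), we find
\be\label{recursion}
\lambda\sqrt{V_b}\le3+\sqrt{(1+o(1))\Lambda(V_{b-1}-V_b)}\,.
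\ee

On the other hand, the last block still has to be stored. Equation (\ref{far}) yields
\be\label{last}
V_b\ge V_{B-1}\ge c_0n_B/N\ge c\,\epsilon\,(\ln\ell)/\ell\,.
\ee
Thus $\lambda\sqrt{V_b}\to\infty$ uniformly in $b$, and (\ref{recursion}) becomes
\[
V_{b-1}\ge V_b\big[1+(1-o(1))\lambda^2/\Lambda\big]\,.
\]
Here $\lambda^2/\Lambda\to0$. Multiplying over $b=R,\ldots,B-1$ and using (\ref{last}), we arrive at
\[
1\ge V_{R-1}\ge V_{B-1}\exp\Big[(1-o(1))\frac{\lambda^2(B-R)n}{N}\Big]
\ge\ell^{\,(1-\epsilon/4)(1+\epsilon/2)-1-o(1)}\,.
\]
The last exponent tends to a positive number, a contradiction. Success is again confined to the exceptional events, and theorem \ref{t1}(b) is proved.

The decay of $V_b$ forced by (\ref{recursion}) is exponential in time. It is the counterpart of the schedule $\kappa_\nu^2=e^{-L\nu/K}$ in (\ref{first}).

\section{Locality and precision}\label{locality}

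In (\ref{first}) and (\ref{repair}), the change of synapse $j$ is the product of $2\xi_j-1$ and a factor that depends only on the post-synaptic neuron and the time. The normalization $K^{-1}$ is a constant, so no approximation is needed to make these steps local. In the repair cycles, and in the initial cycles of section~\ref{extensive}, a synapse needs one extra variable to hold its change until the cycle ends.

Heerema and van Leeuwen prefer rules that leave a synapse unchanged when its input is silent. The factor $2\xi_j-1$ consists of a term $2\xi_j$ of that kind and a term common to the whole group. The latter can be kept in a single variable of the neuron, acting as a uniform correction proportional to the activity of the group. The bounds of section~\ref{optimal} hold for either form of rule, and for constant as well as adaptable thresholds.

It remains to check (\ref{memory}). Round every update to a multiple of $2^{-m}$, with $m=\lceil(\ln N)^2\rceil$. The step (\ref{first}) is an orthogonal projection and does not amplify errors. Each other cycle computes its deficits from fixed weights, and amplifies errors by at most a fixed power of $N$. There are $O(\log^*N)$ cycles. Hence all weights are bounded by $N^{O(\log^*N)}$, and the error in any stability is at most $2^{-m}N^{O(\log^*N)}$. This is far below the final margins. So $O((\ln N)^2)$ bits per synapse suffice.

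\section{Summary}

The energy saving step of \cite{hvl}, used with a decreasing margin and followed by repair cycles, stores $(1-o(1))N\ln\ell_R/(2\ell_R)$ random patterns in $R$ cycles. No rule obeying (\ref{memory}) stores asymptotically more. For such a neuron, one-shot learning without forgetting is therefore impossible at any positive load. The repetition that is needed is nevertheless very small: $\log^*N+O(1)$ cycles, at every load below two patterns per synapse.

\appendix

\section{Elementary estimates}

\paragraph{Quadratic polynomials}
Let $W$ be a polynomial of degree at most two in independent signs, with mean zero and variance at most $v\le1/30$. Bonami's inequality \cite[theorem 9.21]{odonnell} gives $\EE|W|^r\le(r-1)^rv^{r/2}$ for $r\ge2$. The terms with $r\ge3$ in the exponential series are thus bounded by $(e\sqrt v)^r$, and
\be\label{mgf}
\EE e^W\le\exp(v/2+Cv^{3/2})\,.
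\ee

\paragraph{Sums of dependent variables}
Let $Y_1,\ldots,Y_p\ge0$, and let $\mathcal G$ be an event. Suppose that $\EE[1_{\mathcal G}\prod_{\mu\in I}Y_\mu]\le2y^m$ for all sets $I$ of size $m$. Then
\be\label{conc}
\PP\Big(\mathcal G,\ \max_\mu Y_\mu\le H,\ \sum_\mu Y_\mu\ge2yp+mH\Big)\le2^{1-m}\,.
\ee
The argument is that of \cite{sss}. Sum the products over all ordered $m$-tuples of distinct indices. On the event in (\ref{conc}) this sum is at least $(\sum_\mu Y_\mu-mH)^m\ge(2yp)^m$. Its expectation on $\mathcal G$ is at most $2(yp)^m$. Markov's inequality completes the proof.

\paragraph{Proof of lemma \ref{lfresh}}
The variable $|\bar x|^2$ has mean $N/n$ and variance at most $2N/n^2$. The first assertion follows from Chebyshev's inequality.

For a fixed unit vector $u$, Hoeffding's inequality gives
\[
\PP\big(|u\cdot\bar x|>N^{-\zeta/4}/2\big)\le2\exp(-nN^{-\zeta/2}/8)\,.
\]
For a single row $x$, the variable $u\cdot x$ is symmetric, with second moment $1$ and fourth moment at most $3$. The Paley--Zygmund inequality gives $\PP(u\cdot x\le-1/2)\ge3/32$. Except with probability $e^{-cn}$, at least $n/12$ rows have this property, and then $|(Xu)_-|^2\ge n/48$.

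Condition on $G$. The unit vectors of $G^{[s']}$ have a net of mesh $1/N$ with at most $\exp(CN^{1-\zeta}\ln N)$ points, so a union bound applies. Passing from the net to an arbitrary unit vector changes $u\cdot\bar x$ by at most $N^{-1/2}$, and $|(Xu)_-|$ by at most $1$. This proves the lemma.

\section{Proof of lemma \ref{lball}}

We weight each row so as to single out the cases in which its projection on $e_i$ is close to $-\lambda$. Fix a smooth even function $\psi\ge0$, supported in $[-1,1]$, with $\EE\psi(g)=1$ for a standard Gaussian $g$. For $y\in\mathbb R^N$ define
\[
f_i(y)=\exp(-\lambda\,e_i\cdot y-\lambda^2/2)\,\psi(e_i\cdot y+\lambda)\,.
\]
Then $0\le f_i\le CT$, where $T=T(\lambda)$. All constants in this appendix are absolute.

\paragraph{Moments of the weights}
For $y$ uniform on $\{-1,1\}^N$ and $i\ne i'$ we claim that
\be\label{mom1}
\EE f_i=1+O(\lambda^3\delta)\,,\qquad\EE f_if_{i'}=1+O(\lambda^3\delta)\,,
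\ee
\be\label{mom2}
\EE[f_i\;u_i\cdot y]=-\lambda\,u_i\cdot e_i+O(\lambda^4\delta)\,.
\ee
For a standard Gaussian vector these hold without error terms, as one sees by shifting $e_i\cdot y$ by $\lambda$ and using orthogonality.

Following Lindeberg, replace the Gaussian components by signs one at a time. The first two moments agree, so only third derivatives contribute. Write $e=e_i$, $e'=e_{i'}$ and $u=u_i$. The third derivatives with respect to $y_j$ of the three integrands are bounded, respectively, by
\begin{eqnarray*}
&&C\lambda^3|e_j|^3\exp(-\lambda e\cdot y-\lambda^2/2)\,,\\
&&C\lambda^3(|e_j|+|e'_j|)^3\exp(-\lambda(e+e')\cdot y-\lambda^2)\,,\\
&&C\lambda^3(|u_j|e_j^2+|e_j|^3|u\cdot y|)\exp(-\lambda e\cdot y-\lambda^2/2)\,.
\end{eqnarray*}
In the last line use $|u\cdot y|\le\lambda[\exp(u\cdot y/\lambda)+\exp(-u\cdot y/\lambda)]$.

Any vector $y$ whose components are independent signs, standard Gaussians or zeros satisfies $\EE\exp(v\cdot y)\le\exp(|v|^2/2)$. We have $|e+e'|^2=2$ and $|\lambda e\pm u/\lambda|^2\le\lambda^2+3$. All the exponential factors therefore have bounded expectation when $y_j=0$. Moving $y_j$ from $0$ to $z$ multiplies them by at most $\exp(C|z|)$, because $\lambda\delta\le1$. This factor is integrable against $|z|^3$ for a sign and for a Gaussian.

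Finally, $\sum_j|e_j|^3\le\delta$ and $\sum_j|u_j|e_j^2\le\delta$. Summing the Taylor remainders over $j$ proves (\ref{mom1}) and (\ref{mom2}).

It follows that $\EE f_i^2\le CT$. It also follows that the vector $\Phi(y)=M^{-1}\sum_i(f_i(y)-1)u_i$ satisfies
\be\label{phi}
\EE|\Phi|^2\le C(T/M+\lambda^3\delta)\,.
\ee

\paragraph{Convexity}
The real $n\times N$ matrices satisfying (\ref{convex}) form a closed convex set $\mathcal C$. Let $Y$ be a sign matrix and $P=\PP(Y\in\mathcal C)$, which we may assume positive. Let $X$ now denote the point of $\mathcal C$ nearest to $Y$ in the Frobenius norm. Talagrand's convex distance inequality \cite{talagrand} states that $P\,\EE\exp(\|X-Y\|_F^2/16)\le1$. Hence
\be\label{tal}
\EE\|X-Y\|_F^2\le16\ln(1/P)\,.
\ee

Denote the rows by $x^\mu$ and $y^\mu$. Let $\langle\cdot\rangle$ stand for the expectation over $Y$ combined with the average over $i$ and $\mu$. The first condition in (\ref{convex}) and the Cauchy--Schwarz inequality give
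\[
\langle f_i(y^\mu)\,u_i\cdot x^\mu\rangle\ge-\sqrt{CT}\sqrt{c_1/T}\ge-1/4\,,
\]
if $c_1$ is small. Since $\langle u_i\cdot y^\mu\rangle=0$, the same quantity equals
\[
\langle f_i(y^\mu)\,u_i\cdot y^\mu\rangle+\langle u_i\cdot x^\mu\rangle+\langle\Phi(y^\mu)\cdot(x^\mu-y^\mu)\rangle\,.
\]
By (\ref{mom2}) and the second condition in (\ref{convex}), the first two terms add up to at most $-1+C\lambda^4\delta\le-3/4$. The third term is therefore at least $1/2$. With (\ref{phi}), (\ref{tal}) and the Cauchy--Schwarz inequality we conclude that
\[
\frac14\le C\Big(\frac TM+\lambda^3\delta\Big)\frac{16\ln(1/P)}{n}\,,
\]
which is the assertion of the lemma.

\end{document}
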